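# Nonintegrability of rational discretizations of the SIR model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conditions for integrability are given for discrete SIR models defined by rational maps that fix the disease-free states. Every such model has a real-analytic second conserved quantity. We prove that a differentially algebraic one exists only if a rational one exists. It follows that the constant-step generalized discrete SIR model of Tanaka and Maruno is integrable for exactly two values of its parameters. We also prove that no rational discretization with bounded time step and bounded degree is integrable once it is sufficiently accurate. This covers all explicit Runge–Kutta methods and Kahan's method, for every sufficiently small step.

## 1. Introduction

The SIR model of Kermack and McKendrick [1] describes the numbers $S$, $I$, $R$ of susceptible, infected and recovered individuals by

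$$
\frac{dS}{dt}=-\beta SI,\qquad \frac{dI}{dt}=\beta SI-\gamma I,\qquad \frac{dR}{dt}=\gamma I,\qquad \beta,\gamma>0 .
$$

The total population is conserved, so we omit $R$. In the variables $x=\beta S/\gamma$, $y=\beta I/\gamma$, the second conserved quantity is

$$
H_0=x+y-\log x .
$$

A parametric solution was given by Harko et al. [2].

Several discretizations retain part of this structure. Willox et al. [3] and Satsuma et al. [4] proposed discrete epidemic models and found conserved quantities for some of them. Tanaka and Maruno [5] used a hodograph transformation to construct the dSIR1, dSIR2 and generalized discrete SIR (gdSIR) models. These are integrable when the time step is $\delta_n=\epsilon/I_n$, which is unbounded as $I_n\to0$. Their nonautonomous gdSIR model and the models of Nobe [6] conserve $H_0$ with a constant step, but they involve transcendental functions; see also Diekmann et al. [7].

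It is stated in [5] that the dSIR1, dSIR2 and gdSIR models are nonintegrable for a constant step, but the absence of a second conserved quantity is not proved there. To our knowledge, it has also remained open whether some other rational scheme with a constant step could be integrable. Galois-theoretic obstructions for rational maps have been developed by Casale and Roques [8] and by Casale and Davy [9]. The confluence method of [9] gives conclusions for parameters outside a countable union of subvarieties.

In this paper we settle both questions. We call a model integrable if it has a differentially algebraic second conserved quantity, which allows logarithms, the Lambert $W$ function and elliptic functions. Our results are as follows.

- Integrability is equivalent to the existence of a rational conserved quantity (Theorem 1). A nonintegrable model has no differentially algebraic solution, except possibly for countably many final sizes (Corollary 2).
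- The gdSIR model with weight $p\in[0,1]$ and constant step $\delta>0$ is integrable if and only if $(p,\gamma\delta)=(1,1)$ or $(0,2)$ (Theorem 3). The statement in [5] is therefore true with exactly two exceptions.
- No sufficiently accurate rational scheme of bounded degree and bounded step that fixes the disease-free states is integrable (Theorem 4).

Theorem 1 is in the spirit of Ritt's theorem on Poincaré functions of one variable [10]. Its proof combines a recursion of Hurwitz [11] with the method of the algebraicity criteria of the Chudnovskys, André and Bost [12, 13]. Xie [14] has applied such criteria in dynamics. We prove the versions that we need.

Section 2 constructs conserved quantities and exact solutions as convergent series. Section 3 derives the condition for integrability. Sections 4 and 5 apply it to the models of [5] and to general discretizations, and Section 6 contains our conclusions.

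## 2. Construction of conserved quantities and exact solutions

In this section, we introduce the class of models, linearize them near the disease-free states, and define integrability.

We consider maps

$$
\Phi(x,y)=\bigl(x+y\,a(x,y),\;y\,b(x,y)\bigr),\qquad a,b\in\mathbb R(x,y), \tag{2.1}
$$

where the denominators of $a$ and $b$ are not divisible by $y$. These are the real rational maps that fix the line $y=0$ pointwise. Put $\lambda(x)=b(x,0)$. We call $\Phi$ *admissible* if $\lambda$ is nonconstant and $0<\lambda<1$ on some real interval.

Let $Z\subset\mathbb C$ be the finite set of $s$ at which $\lambda(s)=0$ or a denominator of $a$ or $b$ vanishes at $(s,0)$. The *topological degree* $d(\Phi)$ is the number of complex preimages of a generic point.

Put $k=\mathbb C(s)$ and $\lambda=\lambda(s)$. We look for a series

$$
\varphi(s,w)=(X,Y)=(s,0)+\sum_{j\ge1}\varphi_j(s)w^j,\qquad \Phi(\varphi(s,w))=\varphi(s,\lambda w). \tag{2.2}
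$$

The Jacobian matrix of $\Phi$ at $(s,0)$ and its eigenvector for $\lambda$ are

$$
A=\begin{pmatrix}1&a(s,0)\\0&\lambda\end{pmatrix},\qquad \varphi_1=\Bigl(\frac{a(s,0)}{\lambda-1},\,1\Bigr).
$$

Let $\mathcal N$ be the nonlinear part of the Taylor expansion of $\Phi$ at $(s,0)$. For $j\ge2$, equation (2.2) reads

$$
(\lambda^j-A)\varphi_j=[w^j]\,\mathcal N\Bigl(\sum_{1\le i<j}\varphi_iw^i\Bigr), \tag{2.3}
$$

where $[w^j]$ denotes the coefficient of $w^j$. Since $\det(\lambda^j-A)=\lambda(\lambda^j-1)(\lambda^{j-1}-1)\neq0$, this determines $\varphi_j\in k^2$.

Eliminating $w$ by means of $Y=w+O(w^2)$, we obtain the invariant curve through $(s,0)$:

$$
x=\xi(s,y)=s+\sum_{j\ge1}\xi_j(s)y^j . \tag{2.4}
$$

By (2.3), **every finite pole of $\xi_j$ lies in $Z$ or is a point where $\lambda$ is a root of unity.**

Next we consider convergence, by the classical method of majorants. Take a norm in which $\varphi_1$ and all $(\lambda^j-A)^{-1}$, $j\ge 2$, are bounded by $C$, and the Taylor coefficients of $\Phi$ of order $m$ are bounded by $C^m$. Then (2.3) is majorized by

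$$
M=Cw+C\sum_{m\ge2}(m+1)C^mM^m .
$$

The solution $M(w)$ converges by the implicit function theorem. Hence $\varphi$ and $\xi$ converge in that norm. We use two such norms.

1. The supremum norm on a small disc around $s_0\notin Z$, where $|\lambda(s_0)|\ne1$.
2. The absolute value $|f|_\omega=e^{-\operatorname{ord}_\omega f}$ on $k$, for any $\omega\in\mathbb P^1(\mathbb C)$. Here the inverses are bounded because $\operatorname{ord}_\omega(\lambda^j-1)$ is bounded above in $j$. Indeed, if this order is positive, it equals $\operatorname{ord}_\omega(\lambda-\lambda(\omega))$.

In the first case $(s,w)$ are analytic coordinates near $(s_0,0)$, and $\Phi$ becomes $(s,w)\mapsto(s,\lambda(s)w)$. Thus, when $0<\lambda(s_0)<1$, the exact solution near $(s_0,0)$ is

$$
(x_n,y_n)=\varphi\bigl(s,\lambda(s)^nw\bigr).
$$

The final size $s=\lim_{n\to\infty} x_n$ is a real-analytic conserved quantity there.

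A second conserved quantity therefore always exists, and a useful definition of integrability must restrict the class of functions. A function $H$ is *differentially algebraic* if $H$ and all its partial derivatives generate a field of finite transcendence degree over $\mathbb C$.

**Definition.** An admissible map $\Phi$ is *integrable* if there is a nonconstant, real-analytic, differentially algebraic function $H$ on some strip $J\times(0,\eta)$ such that $H\circ\Phi=H$ wherever both sides are defined. Here $J$ is an open interval, disjoint from $Z$, on which $0<\lambda<1$.

The strip may be arbitrarily small, so nonintegrability in this sense is a strong statement.

Finally we consider rational conserved quantities. If a polynomial has the form $y^mG(x,y)$ with $G(x,0)\not\equiv0$, its value at $\varphi$ is $G(s,0)w^m+\cdots$. So substitution of $\varphi$ embeds $E=\mathbb C(x,y)$ in $k((w))$.

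Under this embedding, composition with $\Phi$ becomes the automorphism $T:w\mapsto\lambda w$, whose fixed field is $k$. Thus a nonconstant $H\in E$ is conserved exactly when

$$
H(\varphi(s,w))=\rho(s) \tag{2.5}
$$

for some $\rho\in k$. In that case $\rho(s)=H(s,0)$ is nonconstant. Moreover, $H$ is a holomorphic map to $\mathbb P^1$ near every point $(s_0,0)$ with $s_0\notin Z$ and $|\lambda(s_0)|\neq1$.

## 3. The condition for integrability

In this section, we show in four steps that an integrable admissible map has a rational conserved quantity.

### 3.1. A differential equation for the invariant curves

We work in the coordinates $(s,w)$, with $w>0$ small and $s$ near a point of $J$. Let $\Gamma$ be an analytic arc $\log w=g(s)$. Suppose that every image $\Phi^n(\Gamma)$ satisfies one and the same polynomial equation

$$
Q\Bigl(y,x,\frac{dx}{dy},\dots,\frac{d^rx}{dy^r}\Bigr)=0 \tag{3.1}
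$$

at the points where its tangent is not horizontal. We claim that **$x=\xi(s,y)$ also satisfies (3.1).**

Put $\ell=\log\lambda$ and fix $s_1$ with $\ell'(s_1)\ne0$. The arc $\Phi^n(\Gamma)$ is $\log w=g(s)+n\ell(s)$. It passes through $(s_1,w_n)$, where $w_n=e^{g(s_1)}\lambda(s_1)^n$. With $w=w_ne^t$ and $\nu=1/n$, its equation becomes

$$
\nu t=\nu\bigl(g(s)-g(s_1)\bigr)+\ell(s)-\ell(s_1).
$$

The implicit function theorem gives $s=\psi(\nu,\nu t)$, where $\psi$ is analytic near $(0,0)$ and $\psi(\nu,0)=s_1$.

For small $\nu$ and $c$, consider the curve $t\mapsto\varphi(\psi(\nu,\nu t),ce^t)$. At $t=0$ we have $dy/dt=c(1+O(c))$. Hence the left side of (3.1) at $t=0$, multiplied by a suitable power of $c$, is a function $W(\nu,c)$ analytic near $(0,0)$. By assumption, $W(1/n,w_n)=0$ for all large $n$.

If $W\not\equiv0$, write $W=c^m\bigl(W_0(\nu)+cW_1(\nu,c)\bigr)$ with $W_0\not\equiv0$. Then $|W_0(1/n)|$ is bounded below by a negative power of $n$, while $w_n$ decays exponentially. This is a contradiction, so $W\equiv0$.

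Setting $\nu=0$ shows that the curve $s=s_1$ satisfies (3.1). Since $s_1$ ranges over an interval, the claim follows.

Now let $\Phi$ be integrable, with conserved quantity $H$. We have $H_x\not\equiv0$. Otherwise $H(yb(x,y))=H(y)$, and differentiation in $x$ would make $H$ constant.

The derivation $\mathcal D=\partial_y-(H_y/H_x)\partial_x$ is $d/dy$ along the level curves of $H$. The functions $y,x,\mathcal Dx,\mathcal D^2x,\dots$ lie in a field of finite transcendence degree. So the level curves satisfy a common equation (3.1) with $Q\ne0$, wherever $H_x\ne0$.

If $H\circ\varphi$ does not depend on $w$, these level curves are the curves (2.4). Otherwise we take for $\Gamma$ a short level arc on which $\partial_w(H\circ\varphi)\ne0$. Its images are level arcs with $dH\ne0$, so the claim applies. In both cases, $\xi$ satisfies a nontrivial algebraic differential equation in $y$.

### 3.2. The poles of the invariant curves

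Suppose that $\xi$ satisfies a nontrivial algebraic differential equation in $y$ with coefficients in $k$. We show that the $\xi_j$ have only finitely many poles altogether.

Put $\theta=y\,\partial_y$. Choose a nonzero $Q\in\mathbb C[s,y,z_0,\dots,z_r]$, of least total degree in the $z_i$, such that $Q(s,y,\xi,\theta\xi,\dots,\theta^r\xi)=0$. By minimality, the series $Q_i$ obtained by evaluating $\partial Q/\partial z_i$ at $\xi$ are not all zero. Let $m$ be their least order in $y$, and put

$$
P(s,t)=\sum_i\bigl([y^m]Q_i\bigr)\,t^i\ne0 .
$$

Let $F\subset\mathbb C$ be the field generated over $\mathbb Q$ by the coefficients of $\Phi$ and $Q$. Then $\xi_j\in F(s)$ and $P\in F(s)[t]$.

For $j>m$, let $\xi_{<j}$ be the truncation of $\xi$ before the term $y^j$. Expanding $Q$ around $\xi$, and using $2j>j+m$, we obtain Hurwitz's recursion

$$
P(s,j)\,\xi_j=-[y^{j+m}]\,Q(s,y,\xi_{<j},\dots,\theta^r\xi_{<j}). \tag{3.2}
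$$

The right side is a polynomial in $s,\xi_1,\dots,\xi_{j-1}$.

Choose $j_0\ge m$ such that $P(s,j)\not\equiv0$ for $j>j_0$. Let $s_0\notin Z$ be a finite pole of some $\xi_j$ but of none of $\xi_1,\dots,\xi_{j_0}$. Applying (3.2) to the first such $j$ gives $P(s_0,j)=0$. The numerators of the $P(s,j)$ have degrees bounded independently of $j$, so $[F(s_0):F]$ is bounded.

By Section 2, $\lambda(s_0)\in F(s_0)$ is a root of unity. Since $F$ is finitely generated, its algebraic elements form a number field, and only finitely many roots of unity have bounded degree over $F$. Since $\lambda$ is nonconstant, only finitely many $s_0$ can occur.

### 3.3. Algebraicity of the invariant curves

Suppose that the $\xi_j$ have only finitely many poles altogether. We show that $\xi$ is algebraic over $k(y)$.

The series $\xi$ converges for $|\cdot|_\omega$ at each of these poles and at $\omega=\infty$. Hence there are a nonzero $D\in\mathbb C[s]$ and an integer $c\ge1$ such that $D^j\xi_j$ is a polynomial of degree at most $cj$ for every $j\geq1$.

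Put $z=y/D$ and $\zeta=\xi-s$. The coefficient of $z^j$ in any monomial in $\zeta$ and $z$ is then a polynomial in $s$ of degree at most $cj$.

For large $n$, put $l=\lfloor n^2/(2+c)\rfloor$. Consider polynomials $B(s,\zeta,z)$ of degree less than $l$ in $s$ and less than $n$ in each of $\zeta$ and $z$. They form a complex vector space of dimension $n^2l$. The requirement $B(s,\zeta(z),z)=O(z^l)$ imposes at most $(1+c)l^2<n^2l$ linear conditions, so it has a solution $B\ne0$.

Assume that $\xi$ is transcendental over $k(y)$. Then

$$
B(s,\zeta(z),z)=g(s)z^m+\cdots,\qquad g\ne0,\quad m\ge l,\quad \deg g\le(1+c)m .
$$

Let $\omega\in\mathbb P^1$ be a pole of the nonconstant function $\lambda$, so that $|\lambda|_\omega>1$. The degree bound gives

$$
|g|_\omega\ge e^{-(1+c)m}. \tag{3.3}
$$

For a series over $k$, write $\|\sum c_jw^j\|_r=\sup_j|c_j|_\omega r^j$. This norm is ultrametric and submultiplicative. For every $r>0$ there are $U_0,U_1,U_2\in k[[w]]$ of finite norm such that

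$$
X-s=U_1/U_0,\qquad Y/D=U_2/U_0,\qquad U_0(0)=1 .
$$

For small $r$ this is the convergence proved in Section 2. The identity $\varphi(s,w)=\Phi(\varphi(s,w/\lambda))$ turns such a representation at radius $r$ into one at radius $|\lambda|_\omega r$. The new denominator has nonzero constant term because the denominators of $\Phi$ do not vanish at $(s,0)$.

Fix $r$ and put $M=\max_i\|U_i\|_r\geq 1$, which does not depend on $n$. The coefficients of $B$, as a polynomial in $\zeta$ and $z$, have absolute value at most $e^m$. Therefore the series

$$
U_0^{2n}B(s,X-s,Y/D)=gD^{-m}w^m+\cdots
$$

has norm at most $e^mM^{2n}$. Combining this with (3.3), we obtain

$$
r\le e^{2+c}\,|D|_\omega\,M^{2n/m}.
$$

As $n\to\infty$ we have $n/m\to0$, so $r\le e^{2+c}|D|_\omega$. This is impossible, because $r$ is arbitrary. Thus $\xi$ is algebraic.

### 3.4. The rational conserved quantity and its degree

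Suppose that $\xi$ is algebraic over $k(y)$. Then $L=k(X,Y)=E(s)\subset k((w))$ has transcendence degree two over $\mathbb C$, so $s$ is algebraic over $E$.

We use a standard argument of Bruns type (compare [15]). Applying $T$ to the monic minimal polynomial of $s$ over $E$ gives a monic polynomial over $E$ of the same degree that annihilates $s$. So its coefficients are fixed by $T$ and lie in $E_0=E\cap k$. They are not all complex numbers.

By Lüroth's theorem, $E_0=\mathbb C(\rho)$ with $\rho$ nonconstant. The element of $E$ equal to $\rho$ is a rational conserved quantity $H$. The minimal polynomials of $s$ over $E$ and over $E_0$ coincide, so $L=E\otimes_{E_0}k$.

Next we bound $n=\deg\rho$. The field $k$ is algebraically closed in $L$. Hence $L$ is the function field of a smooth, projective, geometrically irreducible curve $\mathcal C$ over $k$. The map $T$ induces a morphism $f:\mathcal C\to\mathcal C$ of degree

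$$
[L:T(L)]\le[E:T(E)]=d(\Phi).
$$

The equation $\rho(s_i)=\rho(s)$ has $n$ distinct roots $s_i\in\bar k$, all transcendental over $\mathbb C$. Substitution of $\varphi(s_i,w)$ embeds $E$ in $\bar k((w))$ and sends $H$ to $\rho(s)$. It therefore extends to a $k$-embedding of $L$. This embedding defines a point of $\mathcal C(\bar k)$ at which $x=s_i$ and $y$ is a local parameter. By (2.2), that point is fixed by $f$, with multiplier $\lambda(s_i)$.

These multipliers are transcendental over $\mathbb Q$. In genus at least two, a multiplier at a fixed point is a root of unity. In genus one it is an algebraic integer. So $\mathcal C$ has genus zero, and $f$, which is not the identity, has at most $d(\Phi)+1$ fixed points. Thus $n\le d(\Phi)+1$.

Conversely, if a nonconstant rational conserved quantity exists, then its real or imaginary part is a nonconstant real one. By (2.5), it is analytic on a suitable strip. We have proved the following.

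**Theorem 1.** *For an admissible map $\Phi$, the following conditions are equivalent.*

1. *$\Phi$ is integrable.*
2. *The series $\xi$ satisfies a nontrivial algebraic differential equation in $y$ over $\mathbb C(s)$.*
3. *The coefficients $\xi_j$ have only finitely many poles altogether.*
4. *$\Phi$ has a nonconstant rational conserved quantity.*

*When they hold, a rational conserved quantity $H$ can be chosen so that $\rho(s)=H(s,0)$ satisfies $1\le\deg\rho\le d(\Phi)+1$.*

The criterion also restricts exact solutions. Let $x(t)$ and $y(t)>0$ be real-analytic, differentially algebraic functions for $t\ge0$ with

$$
(x(t+1),y(t+1))=\Phi(x(t),y(t)),\qquad (x(n),y(n))\to(s_0,0),\quad s_0\in J. \tag{3.4}
$$

Then $y$ is nonconstant. Using the derivation $\dot y^{-1}d/dt$ in place of $\mathcal D$, we see that this curve satisfies a nontrivial equation (3.1).

If the coordinate $s$ is nonconstant along the curve near a large integer $t$, the claim of Section 3.1 gives condition 2.

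If it is constant, then $\xi(s_0,y)$ satisfies (3.1). Suppose that $s_0$ is transcendental over the field $F_0$ generated by the coefficients of $\Phi$. Equation (3.1) is a linear dependence over $\mathbb C$ among series with coefficients in $F_0(s_0)$, so there is also such a dependence over $F_0(s_0)$. The isomorphism $F_0(s_0)\cong F_0(s)$ again gives condition 2. Since $F_0$ is countable, we obtain the following.

**Corollary 2.** *If $\Phi$ is admissible and nonintegrable, then for all but countably many $s_0\in J$ there is no real-analytic, differentially algebraic solution of (3.4) with $y>0$.*

## 4. Integrability of the gdSIR model with a constant step

In this section, we find all integrable cases of the gdSIR model of [5] with $\delta_n=\delta>0$:

$$
\begin{aligned}
\frac{S_{n+1}-S_n}{\delta}&=-\beta\,(pS_{n+1}+qS_n)I_n,\\
\frac{I_{n+1}-I_n}{\delta}&=\beta\,(pS_{n+1}+qS_n)I_n-\gamma I_n .
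\end{aligned}
$$

Here $0\le p\le1$ and $q=1-p$. The case $p=0$ is the dSIR1 model (the forward Euler scheme), and $p=1$ is the dSIR2 model. Setting $u=\beta\delta S$, $v=\beta\delta I$ and $\mu=1-\gamma\delta<1$, we obtain

$$
u'=u\,\frac{1-qv}{1+pv},\qquad v'=v\Bigl(\mu+\frac{u}{1+pv}\Bigr). \tag{4.1}
$$

This map is admissible, with $\lambda=\mu+u$. By Theorem 1, it suffices to decide when it has a nonconstant rational conserved quantity $H=U/V$, where $U$ and $V$ are coprime polynomials.

### 4.1. The nonintegrable cases

First we show that **$H$ cannot be constant, finite or infinite, on a line $v=c\ne0$.** Otherwise, after replacing $H$ by $H-\mathrm{const}$ or $1/H$, we have $U(\tau,c)\equiv0$ and $V(\tau,c)\not\equiv0$.

A point $(u,v)$ with $1+pv\ne0$ is a preimage of $(u',v')$ if

$$
q\mu v^2-(u'+qv'+\mu)v+v'=0,\qquad u=u'+v'-\mu v .
$$

Start from $(\tau,c)$, and at each step take the root $v=(v'/u')(1+O(\tau^{-1}))$ in $\mathbb C((\tau^{-1}))$. This gives a backward orbit

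$$
u_{-n}=\tau+O(1),\qquad v_{-n}=c\,\tau^{-n}\bigl(1+O(\tau^{-1})\bigr).
$$

The identity $U\cdot(V\circ\Phi^n)=V\cdot(U\circ\Phi^n)$ gives $U(u_{-n},v_{-n})=0$ for all $n$. Write $U=v^m\bigl(U_0(u)+vU_1(u,v)\bigr)$ with $U_0\ne0$. For $n>\deg U$, the term $U_0(u_{-n})$ dominates the bracket, which is a contradiction.

Next we exhibit such a line in all but two cases. In (b)–(d) we follow the forward orbit $(u_n,v_n)$ of $(\tau,c+z)$ in $\mathbb C(\tau)((z))$. For every $n$, the value of $H(u_n,v_n)$ at $z=0$ is $H(\tau,c)$. So it is enough to find one $n$ for which this value does not depend on $\tau$.

**(a) $p<1$ and $\mu\ne0,-1$.** On the line $u=0$ the map is $v\mapsto\mu v$, so $H$ is constant there. The line $v=1/q$ is mapped onto $u=0$, with $v'=u+\mu/q$. Hence $H$ is constant on $v=1/q$.

**(b) $p<1$ and $\mu=0$.** Take $c=1/q$. Then $u_1$ has a simple zero in $z$, and $v_1=\tau+O(z)$. By induction, $u_n$ has order $1$ and $v_n$ has order $n-1$. Since $H(u,0)=\rho(u)$ is nonconstant, for large $n$ we have $H(u_n,v_n)=\rho(u_n)(1+O(z))$. Its value at $z=0$ is $\rho(0)$.

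**(c) $0<p<1$ and $\mu=-1$.** Take $c=-1/p$. Then $u_1$ and $v_1$ have simple poles, and $v_1/u_1\to t_1=-1$. By induction, $u_n$ and $v_n$ have simple poles and $v_n/u_n\to t_n$, where

$$
t_{n+1}=\frac{pt_n-1}{q}<t_n<0 .
$$

Choose $n$ such that the top homogeneous parts $U_*$, $V_*$ do not vanish at $(1,t_n)$. The value at $z=0$ is then $0$, $\infty$ or $U_*(1,t_n)/V_*(1,t_n)$, according to the degrees of $U$ and $V$.

**(d) $p=1$ and $\mu\ne0$.** The map is $u'=u/(1+v)$, $v'=v(\mu+u')$. Take $c=-1$. Then $u_1\sim\tau/z$, $v_1\sim-\tau/z$, $u_2\to-1$ and $v_2\sim(\mu-1)v_1$. For $n\ge2$, it follows that $v_n$ has a simple pole and $u_n$ has order $n-2$.

Expand $H=u^m\bigl(G(v)+O(u)\bigr)$ with $G\neq0$ rational. For large $n$,

$$
H(u_n,v_n)=u_n^m\,G(v_n)(1+O(z)).
$$

Its value at $z=0$ is $0$ or $\infty$ if $m\ne0$, and $G(\infty)$ if $m=0$.

Each case gives a contradiction. Only $(p,\mu)=(1,0)$ and $(p,\mu)=(0,-1)$ remain.

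### 4.2. The integrable cases

For $(p,\mu)=(1,0)$ we have $u'+v'=u$ and $(1+v')/u'=v+(1+v)/u$. Thus

$$
H=u+v+\frac{1+v}{u} \tag{4.2}
$$

is conserved. Since $u_n=v_n/v_{n-1}$, the sequence $z_n=1/v_n$ satisfies

$$
z_{n+1}z_{n-1}=z_n^2+z_n,\qquad z_{n+1}+z_{n-1}+1=Hz_n .
$$

For positive initial values, write $H=2\cosh\kappa$ with $\kappa>0$. Solving the linear recurrence and imposing the quadratic one, we obtain

$$
v_n=\frac{2\sinh\kappa\,\sinh(\kappa/2)}{\cosh(\kappa/2)+\cosh(\kappa n+\kappa_0)},
$$

where $\kappa_0$ is a constant. We claim no novelty for the solvability of this case. It is May's host–parasitoid equation (see [16]) with growth rate one, and conserved quantities for special parameters of closely related epidemic maps were found in [3].

For $(p,\mu)=(0,-1)$ we have $u'=u-uv$ and $u'+v'=u-v$. Thus

$$
H=4u-(u+v)^2 \tag{4.3}
$$

is conserved. This case does not preserve positivity.

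Finally, the ultradiscretizable model of [5] with a constant step is

$$
S_{n+1}=\frac{S_n}{1+\beta\delta I_n},\qquad I_{n+1}=\frac{(1+\beta\delta S_{n+1})I_n}{1+\gamma\delta}.
$$

Setting $u=\beta\delta S/(1+\gamma\delta)$ and $v=\beta\delta I$ gives (4.1) with $p=1$ and $\mu=1/(1+\gamma\delta)\in(0,1)$. This falls under case (d). We have obtained the following classification.

**Theorem 3.** *Let $0\le p\le1$ and $\delta>0$. The gdSIR model with constant step $\delta$ is integrable if and only if $(p,\gamma\delta)=(1,1)$ or $(0,2)$. The conserved quantities are (4.2) and (4.3), respectively. The ultradiscretizable SIR model is nonintegrable for every constant step.*

## 5. Nonintegrability of general rational discretizations

In this section, we show that the obstruction does not depend on the choice of scheme. The idea is that Theorem 1 makes the discrete final size relation algebraic of bounded degree, whereas the continuous relation is transcendental.

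We return to the variables $(x,y)$ and put $K=[\frac14,3]\times[0,1]$. We call an admissible map (2.1) *$\varepsilon$-accurate* if the denominators of $a$ and $b$ do not vanish on $K$ and there is a continuous function $h:K\to(0,\varepsilon]$ such that

$$
|a+hx|\le\varepsilon h,\qquad |b-1-h(x-1)|\le\varepsilon h\qquad\text{on }K. \tag{5.1}
$$

The function $h$ is the scaled time step $\gamma\delta$, and it may depend on the state. Below, $\varepsilon$ is smaller than an absolute constant, and all implied constants are absolute.

Let $(x,y)\in K$ with $y>0$, and write $(x',y')=\Phi(x,y)$. By (5.1), we have $x',y'>0$, and $\Delta=x-x'=hy(x+O(\varepsilon))$ lies between $hy/8$ and $4hy$. Hence

$$
H_0(x',y')-H_0(x,y)=-\Delta-\log\Bigl(1-\frac{\Delta}{x}\Bigr)+hy\bigl(x-1+O(\varepsilon)\bigr)=O(\varepsilon)\,\Delta . \tag{5.2}
$$

Start from $(s,\eta)$, where $s\in[\frac32,2]$ and $0<\eta\le\varepsilon$. As long as the orbit stays in $K$, summing (5.2) gives

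$$
H_0(x_n,y_n)=s-\log s+O(\varepsilon)<\tfrac32 .
$$

The set $\{x>0,\ y\ge0,\ H_0\le\frac32\}$ lies in $K$, so the orbit never leaves $K$.

The sequence $x_n$ decreases to a limit $x_\infty$. Since $h$ has a positive minimum on $K$, we have $\sum y_n<\infty$. Also $x_\infty\le1+\varepsilon$, since otherwise $y_n$ would increase. Therefore

$$
x_\infty=\sigma(s)+O(\varepsilon),
$$

where $\sigma(s)\in[\frac13,\frac23]$ is the root below $1$ of the continuous final size relation

$$
\sigma-\log\sigma=s-\log s . \tag{5.3}
$$

Suppose now that $\Phi$ is integrable and $d(\Phi)\le d$. Take $H$ and $\rho$ from Theorem 1. By (5.1), we have $\lambda(s)>1$ and $0<\lambda(x_\infty)<1$. So $H$ is a holomorphic map to $\mathbb P^1$ near both $(s,0)$ and $(x_\infty,0)$, and $H(s,\eta)=\rho(x_\infty)$ for small $\eta$.

Letting $\eta\to0$ along a suitable sequence, we find $t=\sigma(s)+O(\varepsilon)$ with $\rho(s)=\rho(t)$. Write $\rho=\rho_1/\rho_2$ in lowest terms, and put

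$$
N(s,t)=\rho_1(s)\rho_2(t)-\rho_1(t)\rho_2(s).
$$

This polynomial is nonzero and has degree at most $d+1$ in each variable. Normalize it so that its largest coefficient has modulus one. Then

$$
|N(s,\sigma(s))|\le C_d\,\varepsilon\qquad\text{for all } s\in[\tfrac32,2],
$$

where $C_d$ depends only on $d$.

If such maps existed for arbitrarily small $\varepsilon$, a subsequence of these polynomials would converge to a nonzero polynomial vanishing at all points $(s,\sigma(s))$. Then $\sigma$ would be an algebraic function of $s$. By (5.3), the nonconstant function $z=s-\sigma$ satisfies $e^z=s/\sigma$. So $z$ and $e^z$ would be algebraically dependent, which is false. We have proved the following.

**Theorem 4.** *For every $d\ge1$ there is an $\varepsilon_d>0$ such that every $\varepsilon_d$-accurate admissible map of topological degree at most $d$ is nonintegrable.*

Consider any consistent scheme that is rational in $(x,y,h)$, is regular near $K\times\{h=0\}$, and fixes the disease-free states. It is $O(h)$-accurate, with a constant depending on the scheme. By Bézout's theorem, its topological degree is bounded independently of $h$. It is therefore nonintegrable for **every** sufficiently small $h>0$, and Corollary 2 applies to it.

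This includes all explicit Runge–Kutta methods and Kahan's method. The single constant $\varepsilon_1$ covers all birational schemes, whatever their algebraic degree.

Each of the three restrictions in Theorem 4 is needed.

- **Bounded step.** The hodograph schemes of [5] are rational of bounded degree and have logarithmic conserved quantities. Their step is proportional to $1/y$.
- **Rationality.** The map $x'=xe^{-hy}$, $y'=y+x-x'-hy$ of [5, 6] has a constant step and conserves $H_0$.
- **Bounded degree.** Choose a real polynomial $r$ with $|dr/dx-1/x|\le h$ on $[\frac18,3]$, and put
$$
x'=x(1-hy),\qquad y'=y+x-x'+r(x')-r(x).
$$
This map is admissible for small $h$ and is $O(h)$-accurate by the mean value theorem. It conserves $x+y-r(x)$. By Theorem 4, its topological degree tends to infinity as $h\to0$.

## 6. Conclusions

We have shown that an admissible rational discrete SIR model always has an analytic second conserved quantity, and that it has a differentially algebraic one only when it has a rational one. For the constant-step gdSIR model this happens in exactly two cases: the dSIR2 model with $\gamma\delta=1$ and the forward Euler scheme with $\gamma\delta=2$.

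We have also shown that no family of admissible maps with bounded degree and bounded step can remain integrable in the continuum limit. Thus an integrable discretization that fixes the disease-free states must use transcendental functions or growing degree. The hodograph schemes of [5] avoid the obstruction through a time step that diverges as $I\to0$.

Our proof does not give an explicit value of $\varepsilon_d$. It also does not cover implicit schemes whose one-step map is algebraic but not rational, or higher-dimensional systems such as the SEIR model. These are natural problems for further study.
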